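\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Complete Minors in Small-Set Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-vertex graph is an $(\alpha,t)$-expander if every set $X$ of at most $\alpha n/t$ vertices has at least $t|X|$ neighbours outside $X$. In 2009, Krivelevich and Sudakov began the study of how large a complete minor this condition forces when $\alpha$ is fixed and $t$ grows. The bound $\Omega(\sqrt{nt/\log n})$ of Krivelevich and Nenadov matches the behaviour of random graphs only when $t$ is polynomial in $n$.

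We settle the problem for all $t$, by showing that every $(\alpha,t)$-expander contains a complete minor of order $\Omega(\sqrt{nt/\log t})$ and a minor of average degree $\Omega(\sqrt{nt})$. Both bounds are tight up to a constant factor, and neither needs an assumption on degrees or on edge expansion.

The main step turns small-set vertex expansion into weighted edge expansion in a minor of linear size.
\end{abstract}

\maketitle

\section{Introduction}

Which features of a random graph are responsible for the large substructures it contains? A natural candidate is expansion, and a good test case is provided by minors. Recall that $H$ is a \emph{minor} of $G$ if it can be obtained from a subgraph of $G$ by contracting edges. Thus a $K_h$-minor consists of $h$ disjoint connected \emph{branch sets} with an edge between every two of them. The largest $h$ for which $G$ has a $K_h$-minor is the \emph{Hadwiger number} $h(G)$.

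Kostochka \cite{Kos} and Thomason \cite{Tho} proved that average degree $d$ forces $h(G)=\Omega(d/\sqrt{\log d})$. Sparse random graphs do much better. Fountoulakis, K\"uhn and Osthus \cite{FKO1} showed that a random graph with $n$ vertices and large average degree $d\le n/2$ typically has Hadwiger number of order $\sqrt{nd/\log d}$. In \cite{FKO2} they raised the question of whether expansion alone forces a complete minor of the largest possible order in a sparse graph.

When the expansion factor is constant, this is a question about separators. Alon, Seymour and Thomas \cite{AST} conjectured in 1990 that $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. After work of Plotkin, Rao and Smith \cite{PRS} and of Kawarabayashi and Reed \cite{KR}, among others, the conjecture was recently proved by Lin \cite{Lin} and by Conroy, Le and Spalding-Jamieson \cite{CLS}. It follows that expanders have complete minors of order $\Omega(\sqrt n)$.

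To go beyond $\sqrt n$ one needs small sets to expand by a large factor. An $n$-vertex graph is an \emph{$(\alpha,t)$-expander} if $|N(X)|\ge t|X|$ for every vertex set $X$ with $|X|\le \alpha n/t$, where $N(X)$ is the external neighbourhood. We think of $\alpha\in(0,1)$ as fixed, and we assume $t\le\alpha n$, since otherwise the condition is empty. Krivelevich and Sudakov \cite{KS} studied minors in these graphs in 2009. They found minors of average degree $\Omega(\sqrt{nt\log t/\log n})$, and hence complete minors of order $\Omega(\sqrt{nt\log t}/\log n)$. Kim \cite{Kim} obtained further bounds under a local sparsity assumption. In 2025, Krivelevich and Nenadov \cite{KN2} improved the general bound for complete minors to $\Omega(\sqrt{nt/\log n})$. Random graphs give the upper bound $O(\sqrt{nt/\log t})$, so this line of work leaves the following problem.

\begin{problem}\label{prob}
Does every $(\alpha,t)$-expander on $n$ vertices have a complete minor of order $\Omega_\alpha(\sqrt{nt/\log t})$?
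\end{problem}

The results above give a positive answer when $t$ is bounded and when $t=n^{\Omega(1)}$. To our knowledge the whole range in between was open. For $t=\log n$, for example, they give nothing better than $\Omega(\sqrt n)$. More is known for graphs with comparable degrees and good \emph{edge} expansion, for which we refer to Krivelevich and Nenadov \cite{KN1} and to the recent paper of Li, Xu and Zhou \cite{LXZ}. However, an $(\alpha,t)$-expander may have very uneven degrees and very sparse edge cuts. We answer Problem~\ref{prob} for every $t$.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ there is $c>0$ such that every $n$-vertex $(\alpha,t)$-expander with $2\le t\le\alpha n$ has a complete minor of order at least $c\sqrt{nt/\log t}$.
\end{theorem}

The same argument removes the logarithmic loss from the Krivelevich--Sudakov theorem on dense minors.

\begin{theorem}\label{thm:dense}
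For every $\alpha\in(0,1)$ there is $c>0$ such that every $n$-vertex $(\alpha,t)$-expander with $2\le t\le\alpha n$ has a minor of average degree at least $c\sqrt{nt}$.
\end{theorem}

Both theorems are tight up to the value of $c$. For regular graphs we can say more. Expansion by any fixed power of the degree already gives the order of magnitude found in a random graph of that degree.

\begin{theorem}\label{thm:regular}
For all $\alpha,\eps\in(0,1)$ there is $c>0$ such that every $d$-regular $n$-vertex $(\alpha,t)$-expander with $\max\{2,d^\eps\}\le t\le\alpha n$ has a complete minor of order at least $c\sqrt{nd/\log d}$.
\end{theorem}

The two-phase layout of our embedding follows the work of Buci\'c, Christoph, M\"uyesser and Steiner \cite{BCMS} on clique subdivisions in random lifts. Their host graph is too small to hold a connecting path for every pair of branch vertices. They therefore make almost all connections with single edges, taken from a maximal matching that cannot stop early, and route only the remaining ones through a part of the graph that is kept expanding. We face the same shortage, with about $nt/\log t$ pairs to join and only $n$ vertices.

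What we lack is a random host graph to supply the single edges. Section~\ref{sec:expansion}, which contains the main new ideas, provides a substitute. There a maximal matching argument and the minimax theorem produce a random matching that crosses every cut of a suitable size many times, and this defines a rapidly mixing walk. We carry out the embedding in Section~\ref{sec:embedding}, deduce the three theorems in Section~\ref{sec:proofs}, and check tightness in Section~\ref{sec:tight}.

\medskip
\textbf{Notation.} We write $e(G)$ for the number of edges of $G$, $\Delta(G)$ for its maximum degree, and $D(G)$ for the largest average degree of a minor of $G$. We set $N[X]=X\cup N(X)$. A vertex set is \emph{connected} if it induces a connected subgraph. Logarithms are natural unless a base is shown.

A \emph{fractional matching} is a function $w\colon E(G)\to[0,1]$ whose sum over the edges at any vertex is at most $1$. For disjoint sets $X,Y$, the total weight of the edges between them is $w(X,Y)$. Note that $w(X,Y)\le|N(X)\cap Y|$. Given $w$, a set $W\subseteq V(G)$ is \emph{$\phi$-expanding} if $w(X,W\setminus X)\ge\phi|X|$ for all $X\subseteq W$ with $|X|\le|W|/2$.

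\section{Preliminaries}\label{sec:prelim}

We use two known results about minors. The second is needed only for bounded $t$.

\begin{theorem}[\cite{Kos,Tho}]\label{thm:KT}
There is an absolute constant $c>0$ such that every graph of average degree $d\ge2$ has a complete minor of order at least $cd/\sqrt{\log d}$.
\end{theorem}

\begin{theorem}[\cite{Lin}; see also \cite{CLS}]\label{thm:sep}
For $h\ge3$, every $n$-vertex graph $G$ with no $K_h$-minor has a set $S$ of at most $14h\sqrt n$ vertices such that every component of $G-S$ has at most $2n/3$ vertices.
\end{theorem}

The next lemma is a weighted form of the random walk estimates in \cite[Sections 2 and 3]{KN1}. Given a fractional matching $w$ and $W\subseteq V(G)$, the \emph{walk on $W$} starts at a uniformly random vertex of $W$. From $u$ it moves to each neighbour $v\in W$ with probability $w(uv)/2$, and otherwise stays at $u$.

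\begin{lemma}\label{lem:walk}
Let $0<\psi\le1$ and $0<\lambda\le\psi^2/8$, and let $W$ be $\psi$-expanding. Let $R$ be the set of vertices visited in $s$ steps of the walk on $W$, including the starting vertex. For $B\subseteq W$ with $|B|=\beta|W|$, the following hold.
\begin{enumerate}[(a)]
\item $\Pr[R\cap B=\emptyset]\le(1-\beta)e^{-\lambda\beta s}$.
\item If $\lambda\beta s\ge1$, then $\E[\dist_{G[W]}(R,B)]\le 3e^{-\lambda\beta s}/\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transition matrix $P$ is symmetric, and it is positive semidefinite because its diagonal entries are at least $1/2$. The conductance $\Phi$ of the chain is at least $\psi/2$. By the inequality of Sinclair and Jerrum \cite{SJ}, the second eigenvalue of $P$ is at most $1-\Phi^2/2\le1-\lambda$. Hence
\[
x^TPx\le(1-\lambda)\|x\|^2+\lambda\langle x,\mathbf 1\rangle^2/|W|
\]
for all $x$. If $x$ vanishes on $B$, then Cauchy--Schwarz bounds the right-hand side by $(1-\lambda\beta)\|x\|^2$. So the principal submatrix $Q$ indexed by $W\setminus B$ has norm at most $1-\lambda\beta$. The probability in (a) equals $\mathbf 1^TQ^s\mathbf 1/|W|\le(1-\beta)(1-\lambda\beta)^s$.

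For (b), let $B_z$ be the set of vertices within distance $z$ of $B$ in $G[W]$, and let $\beta_z=|B_z|/|W|$. By (a),
\[
\E[\dist_{G[W]}(R,B)]=\sum_{z\ge0}\Pr[R\cap B_z=\emptyset]\le\sum_{z\ge0}(1-\beta_z)e^{-\lambda\beta_zs}.
\]
Every $X\subseteq W$ with $|X|\le|W|/2$ has at least $\psi|X|$ neighbours in $W\setminus X$. Thus $\beta_z\ge(1+\psi z)\beta$ whenever $\beta_z\le1/2$, and these terms contribute at most $e^{-\lambda\beta s}\sum_{z\ge0}e^{-\psi z}\le2e^{-\lambda\beta s}/\psi$. If $\beta_z>1/2$, the same expansion applied to $W\setminus B_{z+1}$ gives $(1+\psi)(1-\beta_{z+1})\le1-\beta_z$. So the remaining terms contribute at most $e^{-\lambda\beta s}(1+\psi)/(2\psi)\le e^{-\lambda\beta s}/\psi$.
\end{proof}

We also need to keep the unused vertices expanding while branch sets are removed. In \cite{BCMS} this is done by the extendability method. We use pruning instead, in the manner of \cite{PRS,KN1}.

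\begin{definition*}
Suppose that $V=V(G)$ has $n$ vertices and is $\phi$-expanding. For $S\subseteq V$, a set $X\subseteq V\setminus S$ is \emph{$S$-poor} if $|X|\le n/2$ and $w(X,V\setminus(S\cup X))\le\phi|X|/3$. A \emph{reservoir for $S$} is a $(\phi/3)$-expanding set of the form $V\setminus(S\cup X)$ with $X$ an $S$-poor set.
\end{definition*}

In particular, $V$ is a reservoir for the empty set.

\begin{lemma}\label{lem:reservoir}
Let $0<\phi\le1/100$, let $V$ be $\phi$-expanding, and let $W$ be a reservoir for $S$. Then $|V\setminus W|\le2|S|/\phi$. Moreover, if $T\subseteq W$ and $|S\cup T|\le\phi^2n$, then some subset of $W\setminus T$ is a reservoir for $S\cup T$.
\end{lemma}

\begin{proof}
Any $S$-poor set $X$ satisfies $\phi|X|\le w(X,V\setminus X)\le\phi|X|/3+|S|$. So $|X|\le3|S|/(2\phi)$, which gives the first assertion.

For the second, let $S'=S\cup T$. The set $V\setminus(S\cup W)$ is $S'$-poor, so it lies in a maximal $S'$-poor set $X'$. As above, $|X'|\le2\phi n$. Put $W'=V\setminus(S'\cup X')$, and suppose that some $Y\subseteq W'$ with $|Y|\le|W'|/2$ has $w(Y,W'\setminus Y)<\phi|Y|/3$. Then $w(X'\cup Y,W'\setminus Y)\le\phi|X'\cup Y|/3$. The maximality of $X'$ forces $|X'\cup Y|>n/2$, so $|Y|>n/3$. On the other hand,
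\[
\phi|Y|\le w(Y,V\setminus Y)\le\phi|Y|/3+|S'|+\phi|X'|/3\le\phi|Y|/3+2\phi^2n.
\]
This gives $|Y|\le3\phi n$, a contradiction. Hence $W'$ is a reservoir for $S'$.
\end{proof}

\section{From vertex expansion to edge expansion}\label{sec:expansion}

In this section we only use expansion at one scale.

\begin{definition*}
An $n$-vertex graph is \emph{$(\alpha,t)$-spreading} if $|N[X]|\ge\alpha n$ for every vertex set $X$ with $|X|\ge n/t$.
\end{definition*}

An $(\alpha,t)$-expander with $t\le\alpha n$ is $(\alpha/2,t)$-spreading, as one sees by applying expansion to a subset of $X$ of size $\lfloor\alpha n/t\rfloor$. Our first lemma says that a spreading graph keeps a vertex of large degree after a small set is deleted.

\begin{lemma}\label{lem:degree}
Let $G$ be an $n$-vertex $(\alpha,t)$-spreading graph with $8/\alpha\le t\le n$. If $|Z|\le\alpha n/4$, then $\Delta(G-Z)\ge\alpha t/4$.
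\end{lemma}

\begin{proof}
Take $X\subseteq V(G)\setminus Z$ of size $\lceil n/t\rceil\le2n/t$. Then $3\alpha n/4\le|N[X]\setminus Z|\le(\Delta(G-Z)+1)\cdot2n/t$, so $\Delta(G-Z)\ge3\alpha t/8-1\ge\alpha t/4$.
\end{proof}

The second lemma passes to a minor whose average and maximum degrees are comparable. Its degree may be far larger than $t$, and we will have to allow for this.

\begin{lemma}\label{lem:regularise}
Let $G$ be an $n$-vertex $(\alpha,t)$-spreading graph with $32/\alpha\le t\le n$. Then $G$ has an $(\alpha/2,t/2)$-spreading minor $G'$ on $n'\ge n/2$ vertices with
\[
\Delta(G')\ge\alpha t/4\qquad\text{and}\qquad e(G')\ge\alpha\Delta(G')n'/192.
\]
\end{lemma}

\begin{proof}
Among the sets of at most $\alpha n/4$ vertices, choose $Z$ to minimise $d:=\Delta(G-Z)$. By Lemma~\ref{lem:degree}, $d\ge\alpha t/4\ge8$.

Let $F$ be an edge-maximal spanning subgraph of $G$ with $\Delta(F)\le d$, and let $Y$ be the set of vertices of degree $d$ in $F$. Every edge of $G-Y$ belongs to $F$, so $\Delta(G-Y)<d$. The choice of $Z$ now gives $|Y|>\alpha n/4$, and therefore $e(F)\ge\alpha dn/8$.

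Many edges of $F$ may meet $Z$, so we move them out of $Z$ along a matching. Let $M$ be a maximal matching between $Z$ and $V(G)\setminus Z$, and let $Z_0$ be the set of unmatched vertices of $Z$. Then $N[Z_0]\subseteq Z\cup V(M)$, a set of size at most $\alpha n/2$. Since $G$ is spreading, $|Z_0|<n/t$.

Form $G'$ from $(G-Z)\cup F\cup M$ by deleting $Z_0$ and contracting every edge of $M$ into its end outside $Z$, discarding loops and repeated edges. Then $G'$ contains $G-Z$ as a spanning subgraph, $n'\ge3n/4$, and $d\le\Delta(G')\le3d$. At most $dn/t$ edges of $F$ meet $Z_0$, at most $\alpha n/4$ are contracted, and each edge of $G'$ is the image of at most four edges of $F$. Hence
\[
e(G')\ge\frac14\left(\frac{\alpha dn}{8}-\frac{dn}{t}-\frac{\alpha n}{4}\right)\ge\frac{\alpha dn}{64}\ge\frac{\alpha\Delta(G')n'}{192}.
\]
Finally, if $X\subseteq V(G')$ and $|X|\ge2n'/t\ge n/t$, then $|N_{G'}[X]|\ge|N_G[X]\setminus Z|\ge3\alpha n/4\ge\alpha n'/2$.
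\end{proof}

We come to the key lemma. Reweighting the edges of a vertex expander to obtain a fast walk is an idea studied by Roch \cite{Roch} and by Olesker-Taylor and Zanetti \cite{OZ}. The general bound on the resulting spectral gap, proved by dimension reduction in \cite{JPV,KLT}, loses a factor $\log\Delta$, which we cannot afford. The proof below plays matchings against cuts, as in \cite{KRV}, and reduces the dimension to about $\log t$. In so few dimensions some $n/t$ vertices must land on the same point, and their large neighbourhood gives a contradiction. The loss is then only $\Delta^{O(1/\log t)}$.

\begin{lemma}\label{lem:weights}
Let $0<\alpha<1$, $\gamma=\alpha/8$ and $t\ge(12/\gamma)^2$. Let $G$ be an $n$-vertex $(\alpha,t)$-spreading graph with maximum degree $\Delta\ge1$, and put
\[
\rho=(t\Delta)^{-8/(\gamma\log t)}.
\]
Then $G$ has a fractional matching $w$ such that $w(X,V(G)\setminus X)\ge\gamma\rho n/12$ whenever $\gamma n\le|X|\le2\gamma n$.
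\end{lemma}

\begin{proof}
Let $\mathcal X$ be the family of vertex sets $X$ with $\gamma n\le|X|\le2\gamma n$, which we may assume is non-empty. Say that $X$ \emph{cuts} an edge if it contains exactly one of its ends. Consider the zero-sum game in which one player chooses a matching $M$ of $G$, the other chooses $X\in\mathcal X$, and the payoff is the number of edges of $M$ cut by $X$. Any mixed strategy of the first player defines a fractional matching by $w(e)=\Pr[e\in M]$. By the minimax theorem it is therefore enough to find, for each probability distribution $\nu$ on $\mathcal X$, a matching with expected payoff at least $\gamma\rho n/12$.

Fix $\nu$. Call an edge \emph{long} if a set drawn from $\nu$ cuts it with probability at least $\rho$, and \emph{short} otherwise. Let $M$ be a maximal matching of long edges. If $|M|\ge\gamma n/12$ we are done, so suppose not. Put $K=\lfloor\frac12\log_2t\rfloor$, so that $2^K\le\sqrt t$ and $K\ge\frac12\log t$.

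\begin{claim*}
There are $X_1,\dots,X_K\in\mathcal X$ and a set $Z$ of at most $\gamma n/4$ vertices such that every edge of $G-Z$ is cut by fewer than $\gamma K/4$ of the sets $X_j$.
\end{claim*}

\begin{proof}
Draw $X_1,\dots,X_K$ independently from $\nu$. A given short edge is cut by at least $\gamma K/4$ of them with probability at most
\[
2^K\rho^{\gamma K/4}\le\frac{\sqrt t}{t\Delta}\le\frac{\gamma}{12\Delta}.
\]
There are at most $\Delta n/2$ edges, so in some outcome this happens for at most $\gamma n/24$ short edges. Let $Z$ consist of $V(M)$ and one end of each of these edges. The set $V(M)$ meets every long edge, and $|Z|\le\gamma n/6+\gamma n/24\le\gamma n/4$.
\end{proof}

For a vertex $v$ let $J(v)=\{j:v\in X_j\}$. Since $\sum_v|J(v)|\ge\gamma nK$, at least $\gamma n/2$ vertices have $|J(v)|\ge\gamma K/2$. At least $\gamma n/4$ of them lie outside $Z$. By the pigeonhole principle, there is $J\subseteq[K]$ with $|J|\ge\gamma K/2$ such that $U=\{v\notin Z:J(v)=J\}$ satisfies
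\[
|U|\ge\frac{\gamma n}{4\cdot2^K}\ge\frac{\gamma n}{4\sqrt t}\ge\frac nt.
\]
Thus $|N[U]|\ge\alpha n=8\gamma n$.

However, the claim shows that each vertex of $N[U]\setminus Z$ belongs to $X_j$ for at least $|J|-\gamma K/4\ge|J|/2$ indices $j\in J$. Double counting gives $|N[U]\setminus Z|\cdot|J|/2\le|J|\cdot2\gamma n$. Hence $|N[U]|\le4\gamma n+\gamma n/4$, a contradiction.
\end{proof}

The last lemma of the section extracts the subgraph in which the embedding will take place.

\begin{lemma}\label{lem:conditions}
For every $\alpha\in(0,1)$ there are $c_1,C_1,t_1>0$ with the following property. Let $t_1\le t\le n$, and let $G$ be an $n$-vertex $(\alpha,t)$-spreading graph with maximum degree $\Delta$ and $e(G)\ge\alpha\Delta n$. Put $\phi=c_1\Delta^{-C_1/\log t}$. Then $G$ has an induced subgraph $H$ and a fractional matching for which the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
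\item\label{A1} $V(H)$ is $\phi$-expanding and $|V(H)|\ge\alpha n/8$.
\item\label{A2} $e(H)\ge\alpha\Delta|V(H)|/2$.
\item\label{A3} $\phi\le\alpha/100$ and $\Delta(H)\ge\alpha\Delta\ge\phi^{-20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma$, $\rho$ and a fractional matching $w_0$ from Lemma~\ref{lem:weights}. Then $w(e)=\frac12w_0(e)+\frac1{2\Delta}$ is also a fractional matching. Put $\theta=\gamma\rho/24$, so that
\begin{equation}\label{eq:cuts}
w(X,V(G)\setminus X)\ge\theta n\qquad\text{whenever }\gamma n\le|X|\le2\gamma n.
\end{equation}
Let $L=1+\log_2(1/\gamma)$ and $\phi=\theta/(2L)$. This has the required form, with $C_1=8/\gamma$ and $c_1=\gamma e^{-8/\gamma}/(48L)$, and $\phi\le\theta\le\alpha/100$.

Start with the trivial partition of $V(G)$. While some part $P$ with $|P|>\gamma n$ is not $\phi$-expanding, split it into $X$ and $P\setminus X$, where $|X|\le|P|/2$ and $w(X,P\setminus X)<\phi|X|$, and charge $\phi$ to every vertex of $X$. Each time a vertex is charged, the size of its part at least halves, so no vertex is charged more than $L$ times. In the final partition, the edges between different parts therefore have total weight at most $\phi Ln=\theta n/2$. Every edge has weight at least $1/(2\Delta)$, so there are at most $\theta\Delta n\le\alpha\Delta n/8$ such edges.

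Call a final part \emph{small} if it has at most $\gamma n$ vertices. The small parts cover fewer than $\gamma n$ vertices in total. Otherwise a union of some of them would have size between $\gamma n$ and $2\gamma n$, and would violate \eqref{eq:cuts}. So at most $\alpha\Delta n/8$ edges meet small parts, and at least $\alpha\Delta n/2$ edges lie inside the other parts. By averaging, one of those parts induces a graph $H$ satisfying \ref{A2}, and \ref{A1} holds by construction.

It remains to finish \ref{A3}. We have $\Delta(H)\ge\alpha\Delta$ by \ref{A2}, and $\Delta\ge\alpha t/4$ by Lemma~\ref{lem:degree}. So if $t_1$ is large enough, then $\phi^{-20}\le c_1^{-20}\sqrt\Delta\le\alpha\Delta$.
\end{proof}

\section{Finding a minor in a weighted expander}\label{sec:embedding}

We now carry out the embedding in two phases. First we build disjoint connected sets $A_i$, each with a large set $B_i$ of neighbours. These correspond to the branch vertices and their neighbourhoods in \cite{BCMS}. Then we build connected sets $T_j$, each of which should meet the sets $B_i$. A random walk meets almost all of them without using any extra vertices. The few that it misses are reached by short paths in the reservoir, as in the covering lemma of \cite{KN1}.

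For unweighted edge expansion, results of the following kind are the subject of \cite{KN1,LXZ}. We need a weighted version with polynomial dependence on $\phi$, so we give a full proof.

\begin{theorem}\label{thm:embedding}
There is an absolute constant $c_0>0$ with the following property. Let $0<\phi\le1/100$, and let $G$ be an $n$-vertex graph with maximum degree $\Delta\ge\phi^{-20}$ and $e(G)\ge\phi\Delta n$. If $V(G)$ is $\phi$-expanding for some fractional matching, then
\[
D(G)\ge c_0\phi^{14}\sqrt{n\Delta}\qquad\text{and}\qquad h(G)\ge c_0\phi^{14}\sqrt{n\Delta/\log\Delta}.
\]
\end{theorem}

\begin{proof}
Let $V=V(G)$ and $\lambda=\phi^3$. Since $\lambda\le(\phi/3)^2/8$, Lemma~\ref{lem:walk} applies to every reservoir with $\psi=\phi/3$. We run the same construction with two different walk lengths:
\[
\text{(I)}\quad s=\left\lceil\sqrt{n/\Delta}\,\right\rceil,\qquad\qquad
\text{(II)}\quad s=\left\lceil\phi^{-5}\sqrt{(n\log\Delta)/\Delta}\,\right\rceil.
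\]
Choice (II) is used only when $\Delta\le\sqrt n$. In both cases rounding up at most doubles the value. Put
\[
q=\lfloor\phi^5n/s\rfloor,\qquad b=\lceil\phi^5\Delta s\rceil,\qquad \ell=\frac{qb}{\phi^2n}.
\]
For both choices we have
\begin{equation}\label{eq:parameters}
\lambda s\Delta\le n,\qquad q\ge\frac{\phi^5n}{2s},\qquad \ell\ge1.
\end{equation}
Indeed, in (I) we have $\lambda s\Delta\le2\phi^3\sqrt{n\Delta}\le n$. In (II) we have $\lambda s\Delta\le2\Delta^{1/10}\sqrt{n\Delta\log\Delta}\le\Delta\sqrt n\le n$. In both cases $\phi^5n/s\ge\phi^{10}\Delta/2\ge1$, which gives the bound on $q$. It follows that $\ell\ge\phi^8\Delta/2\ge1$.

We choose disjoint connected sets $A_1,\dots,A_q$ of size at most $2s$, and then $T_1,\dots,T_q$ of size at most $3s$. Throughout, $W$ denotes a reservoir for the union of the sets chosen so far, starting with $W=V$. Each new set is taken inside $W$, after which we shrink $W$ using Lemma~\ref{lem:reservoir}. The chosen sets have at most $5sq\le5\phi^5n$ vertices in total, so the lemma always applies, and at all times
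\begin{equation}\label{eq:removed}
|V\setminus W|\le10\phi^4n\le\phi^3n.
\end{equation}
Below, $R$ is the set visited in $s$ steps of the walk on the current reservoir. It is connected and has at most $s+1\le2s$ vertices.

\begin{claim*}
We can choose $A_1,\dots,A_q$, together with sets $B_1,\dots,B_q$ of size $b$, so that every vertex of $B_i$ has a neighbour in $A_i$ and no vertex lies in more than $2\ell$ of the sets $B_i$.
\end{claim*}

\begin{proof}
Suppose the first $i-1$ pairs have been chosen. Let $Z$ be the set of vertices lying in at least $\ell$ of $B_1,\dots,B_{i-1}$, so $|Z|\le qb/\ell=\phi^2n$. By \eqref{eq:removed}, the set $W\setminus Z$ spans at least $(\phi-\phi^2-\phi^3)\Delta n\ge\phi\Delta n/2$ edges. If $d_y$ is the number of neighbours of $y$ in $W$, we therefore have $\sum_{y\in W\setminus Z}d_y\ge\phi\Delta n$.

By Lemma~\ref{lem:walk}(a) and \eqref{eq:parameters}, a vertex $y$ has a neighbour in $R$ with probability at least
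\[
1-e^{-\lambda sd_y/n}\ge\frac{\lambda sd_y}{2n}.
\]
So the expected number of vertices of $W\setminus Z$ with a neighbour in $R$ is at least $\phi^4\Delta s/2\ge\phi^5\Delta s$. In some outcome there are at least $b$ of them. Let $A_i$ be this outcome of $R$, and let $B_i$ consist of $b$ such vertices. As $B_i$ avoids $Z$, no vertex is ever placed in more than $\lceil\ell\rceil\le2\ell$ sets.
\end{proof}

Call an index $i$ \emph{alive} if $|B_i\cap W|\ge b/2$. By \eqref{eq:removed} and the claim, the number of indices that are not alive is always at most
\[
\frac{\phi^3n\cdot2\ell}{b/2}=4\phi q\le\frac q2.
\]
Since $W$ only shrinks, an index that is alive at the end was alive when each $T_j$ was chosen. If $i$ is alive, then the density $\beta$ of $B_i\cap W$ in $W$ satisfies
\begin{equation}\label{eq:hit}
\lambda\beta s\ge\frac{\lambda bs}{2n}\ge\frac{\phi^9\Delta s^2}{n}.
\end{equation}
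Note also that if $T_j$ meets $B_i$, then there is an edge between $T_j$ and $A_i$.

Consider first choice (I). By \eqref{eq:hit} and Lemma~\ref{lem:walk}(a), the set $R$ meets each alive $B_i$ with probability at least $1-e^{-\phi^9}\ge\phi^9/2$. So we may take each $T_j$ to be an outcome of $R$ that meets at least $\phi^9q/4$ of the sets $B_i$. Contracting all the $A_i$ and $T_j$ gives a minor with $2q$ vertices and at least $\phi^9q^2/4$ edges. Hence
\[
D(G)\ge\phi^9q/4\ge\phi^{14}\sqrt{n\Delta}/16,
\]
which is the first assertion. If $\Delta>\sqrt n$, then $2\le D(G)\le n<\Delta^2$, and the second assertion follows from Theorem~\ref{thm:KT}.

We may now assume that $\Delta\le\sqrt n$ and use choice (II). Then \eqref{eq:hit} gives $\lambda\beta s\ge\log\Delta$, so $R$ misses each alive $B_i$ with probability at most $1/\Delta$. By Lemma~\ref{lem:walk}(b), the cost of repairing these misses is
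\[
\E\Big[\sum_{i\text{ alive}}\dist_{G[W]}(R,B_i\cap W)\Big]\le\frac{9q}{\phi\Delta}\le\frac{9\phi^4n}{s\Delta}\le s.
\]
Fix an outcome in which the sum is at most $s$. Let $T_j$ consist of $R$ and, for every alive $i$, a shortest path in $G[W]$ from $R$ to $B_i\cap W$. Then $T_j$ is connected, has at most $3s$ vertices, and meets every alive $B_i$.

At the end at least $q/2$ indices are alive, and for each of them $A_i$ has an edge to every $T_j$. The sets $A_i\cup T_i$ with $i$ alive are therefore the branch sets of a complete minor. Its order is at least $q/2\ge\phi^{10}\sqrt{n\Delta/\log\Delta}/8$.
\end{proof}

\section{Finding minors in small-set expanders}\label{sec:proofs}

The last two sections combine into the following statement, from which we deduce the results of the introduction.

\begin{theorem}\label{thm:precise}
For every $\alpha\in(0,1)$ there are $c,C,t_1>0$ with the following property. If $t_1\le t\le n$ and $G$ is an $n$-vertex $(\alpha,t)$-spreading graph with maximum degree $\Delta$ and $e(G)\ge\alpha\Delta n$, then
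\[
D(G)\ge c\,\Delta^{-C/\log t}\sqrt{n\Delta}\qquad\text{and}\qquad h(G)\ge c\,\Delta^{-C/\log t}\sqrt{n\Delta/\log\Delta}.
\]
\end{theorem}

\begin{proof}
Take $H$ and $\phi$ from Lemma~\ref{lem:conditions}. By \ref{A1}--\ref{A3}, the graph $H$ satisfies the hypotheses of Theorem~\ref{thm:embedding}. It has at least $\alpha n/8$ vertices, and $\alpha\Delta\le\Delta(H)\le\Delta$. The result follows with $C=14C_1$.
\end{proof}

Here a large value of $\Delta$ is harmless, since the gain $\sqrt\Delta$ outweighs the loss $\Delta^{C/\log t}$ once $t$ is large. Bounded $t$ is covered by the separator theorem.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dense}]
Let $G$ be an $n$-vertex $(\alpha,t)$-expander, and let $t_0$ be sufficiently large in terms of $\alpha$. All implicit constants depend only on $\alpha$.

Suppose first that $t\ge t_0$. Since $G$ is $(\alpha/2,t)$-spreading, Lemma~\ref{lem:regularise} gives a minor $G'$ on $n'\ge n/2$ vertices with maximum degree $\Delta\ge\alpha t/8$. This minor satisfies the hypotheses of Theorem~\ref{thm:precise} with $\alpha/384$ and $t/2$ in place of $\alpha$ and $t$. Let $C$ be the corresponding constant, and put $a=\frac12-C/\log(t/2)$. As $t_0$ is large, $a\ge1/4$, and both $x^a$ and $x^a/\sqrt{\log x}$ are increasing for $x\ge x_0:=\alpha t/8$. Moreover $x_0\le t/2$, so $x_0^a\ge e^{-C}\sqrt{x_0}$. We conclude that
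\[
D(G)\ge c\sqrt{n'}\,x_0^a=\Omega(\sqrt{nt})\qquad\text{and}\qquad h(G)\ge\frac{c\sqrt{n'}\,x_0^a}{\sqrt{\log x_0}}=\Omega\big(\sqrt{nt/\log t}\big).
\]

Now suppose that $2\le t<t_0$. As $G$ has an edge, $h(G)\ge2$ and $D(G)\ge h(G)/2$. So it suffices to show that $h(G)=\Omega(\sqrt n)$. Let $k=\lfloor\alpha n/t\rfloor$, and note that $\alpha n/(2t_0)\le k\le n/2$. In each of $\lceil\log_{3/2}(n/k)\rceil$ rounds, apply Theorem~\ref{thm:sep} with $h=h(G)+1$ to every remaining component with more than $k$ vertices, and delete the separators. Each round involves at most $n/k=O(1)$ components. We obtain a set $S$ of size $O(h(G)\sqrt n)$ such that all components of $G-S$ have at most $k$ vertices.

If $|S|<k$, then some union $X$ of these components has $k/2\le|X|\le k$. But then $|S|\ge|N(X)|\ge t|X|\ge k$, a contradiction. So $|S|\ge k=\Omega(n)$, which gives $h(G)=\Omega(\sqrt n)$.
\end{proof}

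\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The graph is $(\alpha/2,t)$-spreading and has $dn/2$ edges. If $t$ is large in terms of $\alpha$, apply Theorem~\ref{thm:precise} with $\alpha/2$ and note that $d^{-C/\log t}\ge e^{-C/\eps}$. Otherwise $d\le t^{1/\eps}$ is bounded in terms of $\alpha$ and $\eps$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Non-existence of larger minors}\label{sec:tight}

The tightness of Theorems~\ref{thm:main} and~\ref{thm:dense} is a standard consequence of \cite{FKO1}, and we include the argument for completeness. The main result of that paper states that for each $\eps>0$ there is $C$ such that, if $C/n\le p\le1-\eps$, then with high probability $h(G(n,p))=(1\pm\eps)n/\sqrt{\log_{1/(1-p)}(np)}$.

\begin{theorem}
There is a constant $t_2$ such that, if $t_2\le t\le n/100$, then with high probability $G(n,20t/n)$ contains a $(1/200,t)$-expander $H$ on at least $n/2$ vertices with $h(H)\le10\sqrt{nt/\log t}$ and $D(H)\le7\sqrt{nt}$.
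\end{theorem}

\begin{proof}
Let $p=20t/n$ and $G\sim G(n,p)$. The quoted result with $\eps=1/2$ gives $h(G)\le10\sqrt{nt/\log t}$ with high probability. A minor of average degree $D$ has at least $D^2/2$ edges, and $e(G)\le20nt$ with high probability, so $D(G)\le7\sqrt{nt}$. Both bounds pass to subgraphs.

Let $k=\lfloor n/(100t)\rfloor\ge n/(200t)$. For a set $X$ of size $x\in[k,2k]$, the variable $|N(X)|$ is binomial with mean at least $(n/2)(px/2)=5tx$. By Chernoff's inequality, it is less than $2tx$ with probability at most $e^{-5tx/8}$. There are at most $(200et)^x\le e^{tx/8}$ sets of size $x$, so with high probability all these sets have $|N(X)|\ge2t|X|$.

Let $Y$ be a largest set, possibly empty, with $|Y|\le2k$ and $|N(Y)|\le t|Y|$. Then $|Y|<k$. If a non-empty set $X$ of at most $k$ vertices had fewer than $t|X|$ neighbours in $H=G-Y$, then $X\cup Y$ would contradict the choice of $Y$. So $H$ is the required expander.
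\end{proof}

\section{Concluding remarks and open problems}

We have determined, up to a factor depending on $\alpha$, both the order of the largest complete minor and the density of the densest minor forced by $(\alpha,t)$-expansion. Our dependence on $\alpha$ is poor, whereas disjoint unions of random graphs only lose a factor of order $\sqrt\alpha$. It would be very interesting to know whether the order of the host graph matters at all.

\begin{problem}
Is there an absolute constant $c>0$ with the following property? For all $k\ge1$ and $t\ge2$, every non-empty graph in which each set $X$ of at most $k$ vertices has $|N(X)|\ge t|X|$ satisfies $h(G)\ge ct\sqrt{k/\log t}$.
\end{problem}

The case $k=1$ is Theorem~\ref{thm:KT}, and Theorem~\ref{thm:main} covers graphs with $O(kt)$ vertices. Our proof does not settle the general case, because Lemmas~\ref{lem:regularise} and~\ref{lem:weights} discard a small linear set of vertices, and in a much larger graph such a set may carry all of the expansion.

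We also do not know whether the assumption $t\ge d^\eps$ in Theorem~\ref{thm:regular} is needed. For large constant $t$, Theorem~\ref{thm:precise} gives a complete minor of order $\sqrt n\,d^{1/2-O(1/\log t)}/\sqrt{\log d}$, up to a constant factor.

Finally, Lemma~\ref{lem:conditions} may be useful for other problems. Together with Lemma~\ref{lem:regularise}, it supplies a rapidly mixing walk with uniform stationary distribution on a linear-sized minor of any small-set expander with large $t$. This should allow other arguments that rely on a spectral gap to be run under vertex expansion alone.

\end{document}
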